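\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\pL}{\mathsf{pL}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\oh}{{\circ}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\title{Lie elements in pre-Lie algebras and right modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Markl's theorem that the Lie elements of a
free pre-Lie algebra form the kernel of an explicit map $d$. The proof
evaluates $d$ in a right module, uses no trees, and works over every
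field. We also obtain a Dynkin-type formula in characteristic zero.
\end{abstract}

\section{Main result, earlier proofs and the method}

Throughout, $\bfk$ is a field and $V$ is a $\bfk$-vector space of any
dimension. The characteristic of $\bfk$ is arbitrary except in
Subsection~\ref{dynkin}.

Write $\pL(V)$ for the free pre-Lie algebra on $V$. Its \emph{Lie
elements} are the linear combinations of iterated commutators of
elements of $V$. They form a Lie algebra $\fL(V)$, which is known to be
free~\cite{DL}, although we shall not need this. Markl~\cite{M}
introduced a map
\[
d:\pL(V)\longrightarrow\pL^1(V),
\]
whose target consists of the pre-Lie expressions that are linear in an
extra variable $\oh$, and proved in characteristic zero that
$\Ker(d)=\fL(V)$. This statement is Theorem~\ref{main} below. We prove
it in Section~\ref{proof}, after recalling two standard lemmas in
Section~\ref{classical} and the map $d$ in Section~\ref{map}. The only
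result quoted in the proof is the Poincar\'e--Birkhoff--Witt (PBW)
theorem, and Subsection~\ref{dynkin} shows that in characteristic zero
even this can be avoided.

\begin{para}\emph{Earlier proofs.}
The argument of~\cite[Section~6]{M} has two halves. The first compares
$d$ with the reduced shuffle diagonal of the tensor algebra $\T(V)$,
through the projection $p:\pL(V)\to\T(V)$, and invokes the description
of Lie elements of $\T(V)$ as primitives. The second shows that $p$ is
injective on $\Ker(d)$. It needs the rooted tree basis of Chapoton and
Livernet~\cite{CL}, a formula for $d$ in this basis, and a filtration
of trees by the length of their tails.

Willwacher~\cite[Theorem~3.6]{W} and Dotsenko and
Khoroshkin~\cite[Section~5]{DK} later computed the whole cohomology of
complexes of trees whose degree zero part gives the multilinear form of
the theorem. They too start from the tree basis and the tree formula
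for the differential, and then argue by induction on the arity. Their
results on higher cohomology go beyond Markl's theorem and are not
reproved here. Related criteria for Novikov algebras appear
in~\cite{MS,DMS}.
\end{para}

\begin{para}\emph{The method.}
We show that an element of $\Ker(d)$ annihilates every vector, in every
right module over the commutator Lie algebra of $\pL(V)$, that is
annihilated by~$V$. There is a module with a vector whose annihilator
is exactly $\fL(V)$, so the theorem follows.

The idea of substituting a vector of a module for $\oh$ is Markl's, who
sends $\oh$ to $1\otimes1$ in a bimodule $\T(V)\otimes\T(V)$. That
bimodule sees $\pL(V)$ only through $p$, which is why a second half is
needed in~\cite{M}. We let the left action be zero and let the right
action be that of an arbitrary Lie module. Then nothing is lost, and
the rule defining $d$ collapses to $F(a\star b)=F(a)\cdot b$ for a
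suitable map $F$. A related use of right modules occurs
in~\cite{AG} and~\cite[Theorem~3.3]{CL}, where $\pL(V)$ is shown to be
a free module over its enveloping algebra; we do not use that result.
\end{para}

\section{Classical facts recalled}\label{classical}

A \emph{right module} over a Lie algebra $\g$ is a vector space $M$
with a bilinear action satisfying
\[
(m\cdot a)\cdot b-(m\cdot b)\cdot a=m\cdot[a,b],
\qquad m\in M,\ a,b\in\g .
\]
The PBW theorem~\cite[Chapter~V]{J} says that, over any field, the
non-decreasing products of elements of a totally ordered basis of $\g$,
the empty product included, form a basis of the enveloping algebra
$U(\g)$. We need the following well-known consequence.

\begin{lemma}\label{pbw}
For each Lie subalgebra $\h\subset\g$ there are a right $\g$-module $M$
and a vector $m\in M$ such that $\{x\in\g;\ m\cdot x=0\}=\h$.
\end{lemma}

\begin{proof}
Let $M:=U(\g)/\h U(\g)$ and let $m$ be the class of $1$. We must show
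that $\g\cap\h U(\g)=\h$. Extend a basis of $\h$ to a basis of $\g$,
ordered so that the elements of $\h$ come first. Each PBW monomial is a
product $uw$, where $u$ is an ordered monomial in the basis of $\h$ and
$w$ is an ordered monomial in the remaining basis elements. For
$y\in\h$, the element $yu$ lies in the augmentation ideal of $U(\h)$,
so it is a combination of non-empty ordered monomials in the basis of
$\h$. Hence $\h U(\g)$ is the span of the PBW monomials whose first
factor belongs to $\h$. Since $\g$ is the span of the PBW monomials of
length one, the intersection is $\h$.
\end{proof}

\begin{definition}
An algebra $(X,\star)$ is \emph{pre-Lie} if its associator
\[
\Phi(x,y,z):=(x\star y)\star z-x\star(y\star z)
\]
satisfies $\Phi(x,y,z)=\Phi(x,z,y)$. For a \emph{graded} pre-Lie
algebra one requires $\Phi(x,y,z)=(-1)^{|y||z|}\Phi(x,z,y)$ instead.
\end{definition}

With $[y,z]:=y\star z-z\star y$, the ungraded axiom reads
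\begin{equation}\label{axiom}
(x\star y)\star z-(x\star z)\star y=x\star[y,z].
\end{equation}
This bracket makes $X$ a Lie algebra, denoted by $X_L$.

\begin{lemma}\label{ext}
Let $X$ be a pre-Lie algebra and $M$ a right $X_L$-module. Place $X$ in
degree $0$ and $M$ in degree $1$. Then $X\oplus M$ is a graded pre-Lie
algebra with the product
\[
(a,m)\star(b,n):=(a\star b,\ m\cdot b).
\]
\end{lemma}

\begin{proof}
The subspace $M$ is an ideal and right multiplication by its elements
is zero. Thus $\Phi(x,y,z)=0$ whenever $y$ or $z$ lies in $M$. For
$y,z\in X$ we need~\eqref{axiom}, which is the pre-Lie axiom if
$x\in X$ and the module axiom if $x\in M$.
\end{proof}

\section{Lie elements and the map $d$}\label{map}

Let $\pL(V,\oh)$ be the free graded pre-Lie algebra on $V$, in degree
$0$, and one more generator $\oh$, in degree $1$. Its component of
degree $0$ is $\pL(V)$, and $\pL^1(V)$ denotes its component of degree
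$1$. Only these two components matter below, so no signs occur. By
definition, $\fL(V)$ is the Lie subalgebra of $\pL(V)_L$ generated
by~$V$.

The map $d$ of~\cite[Section~3]{M} is given on $\pL(V)$ by the rule
below. The theorem takes this map as given, but for completeness we
construct it, using the formula familiar from operadic
twisting~\cite{DK}.

\begin{proposition}\label{exist}
There is a unique linear map $d:\pL(V)\to\pL^1(V)$ such that $d(V)=0$
and, for all $a,b\in\pL(V)$,
\begin{equation}\label{rule}
d(a\star b)=d(a)\star b+a\star d(b)+\Phi(\oh,a,b).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness holds because $V$ generates $\pL(V)$. The quotient of
$\pL(V,\oh)$ by its components of degree $\geq2$ is an ordinary pre-Lie
algebra $\pL(V)\oplus\pL^1(V)$. The homomorphism from $\pL(V)$ to this
algebra extending $v\mapsto v+[\oh,v]$ has the form $a\mapsto a+D(a)$,
where $D:\pL(V)\to\pL^1(V)$ satisfies
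$D(a\star b)=D(a)\star b+a\star D(b)$. Expanding the brackets gives
\[
[\oh,a]\star b+a\star[\oh,b]-[\oh,a\star b]
=\Phi(\oh,a,b)-\Phi(a,\oh,b)+\Phi(a,b,\oh)=\Phi(\oh,a,b).
\]
Therefore $d(a):=D(a)-[\oh,a]$ vanishes on $V$ and
satisfies~\eqref{rule}.
\end{proof}

\begin{theorem}[Markl~\cite{M}, in characteristic zero]\label{main}
For every vector space $V$ over any field,
\[
\fL(V)=\Ker\bigl(d:\pL(V)\to\pL^1(V)\bigr).
\]
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proof}

Everything rests on the following identity.

\begin{lemma}\label{key}
Let $M$ be a right $\pL(V)_L$-module and let $m\in M$ satisfy
$m\cdot V=0$. Then there is a linear map $\pi:\pL^1(V)\to M$ such that
\begin{equation}\label{identity}
\pi(dx)=-\,m\cdot x\qquad\text{for all }x\in\pL(V).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{ext} and freeness, there is a homomorphism of graded
pre-Lie algebras $\pL(V,\oh)\to\pL(V)\oplus M$ that fixes $V$ and sends
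$\oh$ to $m$. It is the identity in degree $0$. Its component $\pi$ of
degree $1$ therefore satisfies
\begin{equation}\label{pi}
\pi(\oh)=m,\qquad \pi(\xi\star a)=\pi(\xi)\cdot a,\qquad
\pi(a\star\xi)=0
\end{equation}
for $a\in\pL(V)$ and $\xi\in\pL^1(V)$. Applying $\pi$ to~\eqref{rule},
we get
\[
\pi\bigl(d(a\star b)\bigr)
=\pi(da)\cdot b+(m\cdot a)\cdot b-m\cdot(a\star b).
\]
In terms of $F(x):=\pi(dx)+m\cdot x$, this says that
\[
F(a\star b)=F(a)\cdot b .
\]
Since $F$ vanishes on $V$, it vanishes on every monomial, by induction
on the length. Thus $F=0$, which is~\eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $\Phi(\oh,a,b)$ is symmetric in $a$ and $b$, rule~\eqref{rule} gives
$d[a,b]=[da,b]+[a,db]$. So $\Ker(d)$ is a Lie subalgebra containing
$V$, and hence contains $\fL(V)$.

Conversely, by Lemma~\ref{pbw} there is a vector $m$ in a right
$\pL(V)_L$-module whose annihilator is exactly $\fL(V)$. In particular
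$m\cdot V=0$. If $dx=0$, then $m\cdot x=0$ by Lemma~\ref{key}, that is,
$x\in\fL(V)$.
\end{proof}

\section{Some ramifications}

The proof is now complete. We record two further uses of
Lemma~\ref{key}.

\begin{para}\label{dynkin}\emph{A Dynkin-type formula.}
Suppose that $\bfk$ has characteristic zero. Another choice of module
then removes the PBW theorem from the proof.

The Lie algebra $\fL(V)$ is graded by the length of monomials. For
homogeneous $a,b\in\fL(V)$ of lengths $i,j\geq1$, put
\[
a\diamond b:=\frac{i}{i+j}\,[a,b].
\]
This is the classical pre-Lie product attached to an invertible
derivation, see~\cite[Proposition~7.6]{B} and, for free Lie algebras,
also~\cite{AMP}. Indeed, $a\diamond b-b\diamond a=[a,b]$, and for $c$ of
length $l$ the Jacobi identity gives
\[
(a\diamond b)\diamond c-(a\diamond c)\diamond b
=\frac{i}{i+j+l}\,[a,[b,c]]=a\diamond[b,c].
\]
Let $r:\pL(V)\to(\fL(V),\diamond)$ be the pre-Lie homomorphism fixing
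$V$. It preserves brackets, so it is a projection onto $\fL(V)$.

\begin{proposition}
There is a linear map $s:\pL^1(V)\to\pL(V)$ such that $s(dx)=x-r(x)$
for all $x\in\pL(V)$. In particular, $dx=0$ implies
$x=r(x)\in\fL(V)$.
\end{proposition}

\begin{proof}
For $a\in\pL(V)$, let $R_a$ be the operator on
$A:=\bfk1\oplus\pL(V)$ given by $R_a(1):=a$ and $R_a(y):=y\star a$ for
$y\in\pL(V)$. By~\eqref{axiom} and the definition of the bracket,
$R_bR_a-R_aR_b=R_{[a,b]}$. For $\varphi\in\End(A)$ put
\[
\varphi\cdot a:=R_a\varphi-\varphi R_{r(a)} .
\]
This is a right action of $\pL(V)_L$, because
\[
(\varphi\cdot a)\cdot b-(\varphi\cdot b)\cdot a
=R_{[a,b]}\varphi-\varphi R_{[r(a),r(b)]}=\varphi\cdot[a,b].
\]
The identity operator $m$ satisfies $m\cdot x=R_x-R_{r(x)}$, so
$m\cdot V=0$. Take $\pi$ from Lemma~\ref{key} and set
$s(\xi):=-\pi(\xi)(1)$. Then $s(dx)=(m\cdot x)(1)=x-r(x)$.
\end{proof}
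\end{para}

\begin{para}\emph{Trees.}
Let $N\subset\pL^1(V)$ be spanned by the monomials whose leftmost
letter is not $\oh$. By~\eqref{pi} and induction on the length,
$\pi(N)=0$. The proof of Theorem~\ref{main} thus shows that already
$dx\in N$ forces $x\in\fL(V)$.

By~\cite{CL}, a free pre-Lie algebra has a basis of rooted trees with
vertices labelled by the generators, and $S\star T$ is the sum of the
graftings of the root of $T$ onto the vertices of $S$. A monomial
therefore expands into trees whose root carries its leftmost letter.
Since monomials span $\pL^1(V)$, the space $N$ is the span of the trees
whose root is not labelled by $\oh$. We obtain a sharper form of the
criterion: \emph{$x$ is a Lie element if and only if no tree with root
$\oh$ occurs in $dx$.}
\end{para}

\end{document}
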